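\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{defi}{Definition}[section]
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{proposition}[defi]{Proposition}
\newtheorem{remark}[defi]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\od}{\mathring{d}}
\newcommand{\wt}{\widetilde}
\newcommand{\dv}{\operatorname{div}}

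\begin{document}
\title{Singularities of nematic electrolytes that start from rest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Poisson--Nernst--Planck equations coupled to the Ericksen--Leslie equations, with general Leslie stress and unit-length director, on the three-dimensional torus. We show that the ions alone can destroy regularity. For every admissible choice of the material constants there is a smooth solution that blows up in finite time, although initially the fluid is at rest, the director is constant, and the relative deviation of the concentrations from a uniform state is arbitrarily small. The proof rests on a universality theorem: every smooth Ericksen--Leslie flow with zero momentum and null-homotopic director is, for positive times, a limit of solutions with such data. We also obtain blow-up from a constant initial director for the Ericksen--Leslie system itself, for all admissible Leslie coefficients.
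\end{abstract}

\maketitle

\section{Introduction}
\noindent
This paper concerns the model of nematic electrolytes that originates in \cite{CGLW} and was studied, in the form used here, by Du, Lee and Simonett \cite{DLS1,DLS2}. Its unknowns are
\begin{itemize}
\item the concentrations $c=(c_1,\dots,c_N)$ of ions with valences $z=(z_1,\dots,z_N)\in\R^N$,
\item the electrostatic potential $\Phi$,
\item the velocity $v$ and the pressure $\pi$,
\item the director $d$, with values in $\Sp^2$.
\end{itemize}
As in \cite{FRSZ}, we work on $\T^3=(\R/2\pi\Z)^3$. The system is
\begin{equation}\label{main}
\left\{\begin{aligned}
\pa_tc_k+v\cdot\na c_k&=\dv\big(\cD_k(\na c_k+z_kc_k\na\Phi)\big),\\
-\dv(\ve(d)\na\Phi)&=\rho:=z\cdot c,\\
\pa_tv+v\cdot\na v+\na\pi&=\dv\big(\sigma_L-\na d\odot\na d+(\na\Phi\otimes\na\Phi)\ve(d)\big),\\
\gamma_1\od+\gamma_2P(d)D(v)d&=\Delta d+|\na d|^2d+\ve_aP(d)(\na\Phi\otimes\na\Phi)d,\\
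\dv v=0,\qquad |d|&=1.
\end{aligned}\right.
\end{equation}
Here
\begin{itemize}
\item the $\cD_k$ are constant matrices with $\cD_k\xi\cdot\xi\ge\alpha|\xi|^2$ for some $\alpha>0$;
\item $\ve(d)=\ve_\perp{\rm I}+\ve_a\,d\otimes d$, with $\ve_\perp>0$ and $\ve_a\ge0$;
\item $D(v)$ and $\Omega(v)$ are the symmetric and skew parts of $\na v$, and $\od=\pa_td+v\cdot\na d-\Omega(v)d$;
\item $P(d)={\rm I}-d\otimes d$ and $[\na d\odot\na d]_{ij}=\pa_id\cdot\pa_jd$;
\item with $D=D(v)$, the Leslie stress is
\[
\sigma_L=\alpha_1(Dd\cdot d)d\otimes d+\alpha_2\od\otimes d+\alpha_3d\otimes\od+\alpha_4D+\alpha_5Dd\otimes d+\alpha_6d\otimes Dd .
\]
\end{itemize}
We adopt the hypotheses of \cite{DLS1} on the coefficients. Thus $\gamma_1=\alpha_3-\alpha_2$, $\gamma_2=\alpha_6-\alpha_5$, $\beta=\alpha_5+\alpha_6$, and
\begin{equation}\label{pos}
\gamma_1>0,\quad\alpha_4>0,\quad\alpha_1\ge0,\quad4\beta\gamma_1>(\gamma_2+\alpha_2+\alpha_3)^2.
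\end{equation}
On a torus the total charge must vanish. We therefore assume that valences of both signs occur, and we fix $\bar c\in(0,\infty)^N$ with $z\cdot\bar c=0$. \emph{Nothing else is assumed about the material constants.} In particular, Parodi's relation is not needed. By (EL) we denote the Ericksen--Leslie system, that is, \eqref{main} without ions. Its solutions also solve \eqref{main} when $c$ is a constant multiple of $\bar c$.

\medskip\noindent
In \cite{DLS1}, strong solutions in bounded domains are constructed locally in time. They are shown to be global and to approach the set of equilibria, provided they stay bounded in a strong norm. Global weak solutions in two dimensions are obtained in \cite{DLS2}. This leaves the question of which three-dimensional solutions remain smooth, and of what part the ions play in a loss of regularity.

For the simplified Ericksen--Leslie system, singularities were constructed in \cite{HLLW,LLWWZ}. Examples with Leslie stress are given in \cite{HW}, and for models with director inertia in \cite{CHL,CHX}. As pointed out in \cite{DLS2}, one expects \eqref{main} to inherit such singularities. These examples start from a distorted director, and for the simplified system some distortion is needed to produce a defect. Indeed, in that system a constant director stays constant, and a director with values in a hemisphere keeps this property. The latter fact underlies the global regularity theorem of \cite{LLZ} in two dimensions and the existence theorem of \cite{LW} in three. The maximum principle behind it can fail in the presence of Leslie terms \cite{HW}. However, we know of no earlier example, for (EL) or for \eqref{main}, in which a singularity forms out of a constant director.

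\medskip\noindent
We show that no restriction on the size, the range or the topology of the initial velocity and director can guarantee regularity for \eqref{main}. Consider the data
\begin{equation}\label{rest}
v(0)=0,\qquad d(0)=e_3,\qquad c(0)=c^0,\qquad\sup_{\T^3}\big|\Lambda^{-1}c^0-\bar c\big|\le\eta .
\end{equation}
Here $c^0$ is smooth and positive with mean $\Lambda\bar c$, the number $\eta>0$ is prescribed, and $\Lambda$ is large. These data describe a perfectly aligned nematic at rest that contains an almost uniform salt. We prove the following.
\begin{itemize}
\item Every smooth solution of (EL) on $[0,T]$ with $\int v=0$ and null-homotopic director is a limit, in all Sobolev norms and locally uniformly on $(0,T]$, of solutions of \eqref{main}, \eqref{rest} (Theorem~\ref{thm:univ}). Both conditions are necessary.
\vspace{1mm}
\item Some solutions of \eqref{main}, \eqref{rest} blow up, in arbitrarily short time (Theorem~\ref{thm:blow}(a)).
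\vspace{1mm}
\item Some solutions of (EL) with $d(0)=e_3$ and smooth initial velocity blow up (Theorem~\ref{thm:blow}(b)).
\end{itemize}
Thus the boundedness hypothesis of \cite[Theorem 6.1(b)]{DLS1} cannot be dropped in the periodic setting, even for the data \eqref{rest}.

\medskip\noindent
The proof uses a finite cascade of initial layers. A rapidly oscillating charge relaxes and leaves a velocity field behind. We arrange for this field to contain shear waves on many widely separated scales. As each wave decays, it turns the director by a small angle that depends on the position. This drift is of second order in the amplitude, and we show that it is nontrivial for all coefficients satisfying \eqref{pos}. Many such layers write a prescribed director field. For the blow-up we write a whole loop of directors of small energy, which represents the generator of $\pi_4(\Sp^2)$. If all the solutions involved were global, dissipation would contract this loop.

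Several of the ideas have a history. The transfer from high to low frequencies is the mechanism of \cite{BP}, and it is iterated over many scales for the Navier--Stokes equations in \cite{CP,Pa}. Enlarging a set of attainable states by successive limits is in the spirit of \cite{AS}. Two-scale expansions are standard in geometric optics \cite{JMR}, and we offset exponential growth by a high order of approximation as in \cite{Gr}. The conflict between small energy and topology is due to Chen and Ding \cite{CD}, and it was brought to nematic flows in \cite{HLLW}. Noncontractible loops of fields go back to \cite{FR}.

Section~\ref{sec:ext} contains two perturbation lemmas. The initial layers are described in Section~\ref{sec:layers} and combined in Section~\ref{sec:rest}. Section~\ref{sec:energy} treats solutions of small energy, and Section~\ref{sec:blow} proves blow-up. The statements of Section~\ref{sec:layers} are proved in the two appendices.

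\bigskip\noindent
\textbf{Notation:} We set $[\na v]_{ij}=\pa_jv_i$ and take the divergence of a matrix along its rows. $\sQ$ is the orthogonal projection onto gradients, and $\sP={\rm I}-\sQ$. We write $E=-\na\Phi$, $\mu_k=\ln c_k+z_k\Phi$ and $\zeta=z/|z|^2$. The norm of $L_2$ is $\|\cdot\|$. For integers $s\ge3$,
\[
\|(v,d)\|_s=\|v\|_{H^s}+\|d\|_{H^{s+1}},\qquad
\|(c,v,d)\|_s=\|c\|_{H^s}+\|z\cdot c\|_{\dot H^{-1}}+\|(v,d)\|_s .
\]
The average over $\theta\in\T=\R/2\pi\Z$ is $\langle\cdot\rangle$. Positive constants $C$ and $\kappa$ may change from line to line.

\section{The extended system}\label{sec:ext}
\noindent
Our approximate solutions will not have unit length, so we first extend the equations. For $|d|\ge1/2$ put $e=d/|d|$. Given a matrix $A$ with symmetric part $D$ and skew part $\Omega$, and a vector $H$, let
\[
n=\gamma_1^{-1}P(e)(H-\gamma_2De),\qquad \sM(d)(A,H)=n+\Omega e+\gamma_1^{-1}(H\cdot e)e .
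\]
Let $\sS(d)(A,H)$ be $\sigma_L$ with $(d,\od,D(v))$ replaced by $(e,n,D)$. The identity in \cite[Appendix B]{DLS1} gives
\begin{align*}
\sS:A+\sM\cdot H={}&\alpha_4|D|^2+\alpha_1(e\cdot De)^2+\gamma_1^{-1}(H\cdot e)^2\\
&+\beta|De|^2+(\gamma_2+\alpha_2+\alpha_3)\,n\cdot De+\gamma_1|n|^2 .
\end{align*}
Hence, by \eqref{pos},
\begin{equation}\label{coer}
\sS(d)(A,H):A+\sM(d)(A,H)\cdot H\ge\kappa(|D|^2+|H|^2).
\end{equation}
With $\ve=\ve(e)$ we set
\begin{align*}
H&=\Delta d+\ve_a(e\cdot E)P(e)E,\qquad j_k=c_kv-\cD_k(\na c_k-z_kc_kE),\\
\sT&=\sS(d)(\na v,H)-v\otimes v-\na d\odot\na d+E\otimes\ve E .
\end{align*}
The extended system is
\begin{equation}\label{ext}
\left\{\begin{aligned}
\pa_tc_k&=-\dv j_k,\\
\pa_tv&=\sP\dv\sT,\\
\pa_td&=\sM(d)(\na v,H)+\gamma_1^{-1}|\na d|^2d-v\cdot\na d,
\end{aligned}\right.
\end{equation}
where $E$ is the gradient field with $\dv(\ve E)=\rho$. Velocities are always divergence free, and the total charge is always zero. The function $\varphi=|d|^2-1$ satisfies $\gamma_1(\pa_t+v\cdot\na)\varphi=\Delta\varphi+2|\na d|^2\varphi$. So unit length is preserved, and then \eqref{ext} is \eqref{main}.

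By \eqref{coer}, the system is strongly parabolic in $(c,v,\na d)$. The usual energy method, with the estimates in the next proof, gives a unique maximal smooth solution for smooth data with $|d|=1$. This solution continues as long as $\|(c,v,d)\|_3$ stays bounded. It preserves the positivity of the $c_k$ and the means of $c$ and $v$. We need a stability estimate that does not depend on the size of the torus.

\begin{lemma}\label{lem:stab}
Let $s\ge3$ and $B\ge1$. There is $C=C(s,B)$ with the following property. Let $R\ge1$, and let $U=(c,v,d)$ and $\wt U$ be smooth solutions of \eqref{ext} on $[0,T]\times(\R/2\pi R\Z)^3$ up to additive errors $r$ and $\wt r$. Suppose that $|\wt d|\ge3/4$ and that $\wt U$, $\wt E$ are bounded by $B$ in $C^{s+3}_x$. If
\[
\delta:=\|U(0)-\wt U(0)\|_s+\sup_t\|r-\wt r\|_s\le C^{-2}e^{-CT},
\]
then $\|U(t)-\wt U(t)\|_s\le C\delta e^{Ct}$. When $r=0$ and $|d(0)|=1$, the existence of $U$ on $[0,T]$ is part of the conclusion.
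\end{lemma}
\begin{proof}
Denote differences by primes, and argue as long as $\|U'\|_s$ is so small that $|d|\ge1/2$. The Sobolev and Moser inequalities hold uniformly in $R\ge1$. From $\dv(\ve E')=\rho'-\dv(\ve'\wt E)$ we get $\|E'\|_{H^{s+1}}\le C\|U'\|_s$.

Apply $\pa^\nu$, $|\nu|\le s$, to the three difference equations, and test with $\pa^\nu c'$, $\pa^\nu v'$ and $-\Delta\pa^\nu d'$. The terms of top order in the last two equations add up to the left side of \eqref{coer}, with $A=\na\pa^\nu v'$ and $H=\Delta\pa^\nu d'$. Since $2\|D(v')\|^2=\|\na v'\|^2$, the terms of top order control $\kappa J^2$, where
\[
J=\|\na c'\|_{H^s}+\|\na v'\|_{H^s}+\|\Delta d'\|_{H^s}.
\]
All other terms are at most $C(\|U'\|_s+\delta)(\|U'\|_s+J)$. The same bound holds for the time derivatives of $\|d'\|^2$ and $\|\rho'\|_{\dot H^{-1}}^2$. Young's and Gronwall's inequalities and a continuity argument complete the proof.
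\end{proof}

The next lemma says that a dense but very uniform salt does not disturb the flow.

\begin{lemma}\label{lem:track}
Let $(\wt v,\wt d)$ be a smooth solution of {\rm(EL)} on $[0,T]$, and let $s\ge3$. There is $C$ such that the following holds for all $\Lambda\ge1$. Consider data for \eqref{main} for which $u=c-\Lambda\bar c$ has mean zero and
\[
\delta:=\|(v,d)(0)-(\wt v,\wt d)(0)\|_s+\Lambda^{s+2}\|u(0)\|_{H^s}\le1/C .
\]
Then the solution exists on $[0,T]$, and there
\[
\|(v,d)-(\wt v,\wt d)\|_s\le C\delta,\qquad\|u\|_{H^s}\le C\Lambda^{s+2}\|u(0)\|_{H^s}.
\]
\end{lemma}
\begin{proof}
For any solution of \eqref{main} whose concentrations have means $m_k>0$, let
\[
F=\int\Big(\sum_kc_k\ln\frac{c_k}{m_k}+\frac12\ve E\cdot E\Big)\ge0 .
\]
The Maxwell stress satisfies
\begin{equation}\label{maxwell}
\dv\big(E\otimes\ve E-\tfrac12(\ve E\cdot E){\rm I}\big)=\rho E-\ve_a(d\cdot E)(\na d)^{\top}E .
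\end{equation}
With $\dot d=\pa_td+v\cdot\na d$, this yields
\begin{equation}\label{Fbal}
\frac{dF}{dt}+\sum_k\int c_k\cD_k\na\mu_k\cdot\na\mu_k=\int\Big((E\otimes\ve E):\na v-\ve_a(d\cdot E)(\dot d\cdot E)\Big).
\end{equation}

We argue as long as $\|u\|_{H^s}$ and $\|(v,d)-(\wt v,\wt d)\|_s$ are below a small constant. Then $\|E\|_{H^{s+1}}\le C\|u\|_{H^s}$, and $\na v$, $\dot d$ are bounded. By \eqref{Fbal}, $dF/dt\le CF$. Since $\kappa\Lambda^{-1}\|u\|^2\le F\le C\|u\|^2$, we get $\|u(t)\|^2\le C\Lambda\|u(0)\|^2$. The equation for $u$ and interpolation give
\[
\frac d{dt}\|u\|_{H^s}^2+\alpha\|\na u\|_{H^s}^2\le C\Lambda^2\|u\|_{H^s}^2\le\alpha\|\na u\|_{H^s}^2+C\Lambda^{2s+2}\|u\|^2 .
\]
This proves the bound on $u$. Finally, $(v,d)$ solves (EL) with an error of norm at most $C\|u\|_{H^s}^2$. Lemma~\ref{lem:stab}, applied without ions, closes the argument.
\end{proof}

\section{Oscillating data and initial layers}\label{sec:layers}
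\noindent
We start from plane waves, that is, solutions that depend only on a time $\tau$ and a phase $\theta=\xi\cdot x\in\T$. We say that a function \emph{decays} if each of its derivatives, including those with respect to parameters, is $O(e^{-\kappa\tau})$ for some $\kappa>0$.

For $\xi\ne0$, $w\perp\xi$ and $e\in\Sp^2$, the \emph{shear wave} is the plane wave solution of (EL) with data $v=w\cos\theta$, $d=e$.

\begin{lemma}\label{lem:shear}
In cases {\rm(a)} and {\rm(b)} below the shear wave is global, and $(v,d-\Psi)$ decays for some constant $\Psi=\Psi(\xi,w,e)\in\Sp^2$. Put $\Sigma(\xi,w,e)=\int_0^\infty\langle\sT\rangle\,d\tau$.
\begin{enumerate}
\item[(a)] Let $|w|$ be small, depending on $\xi$. Then $\Psi$ and $\Sigma$ are smooth, and
\[
\Psi=e+Y(\xi,w,e)+O(|w|^4),\qquad\Sigma=Z(\xi,w,e)+O(|w|^4),
\]
where $Y\perp e$ and $Z$ are quadratic in $w$.
\item[(b)] Let $\xi\perp e$ and $w\perp e$, with $w$ of any size. Then $\Psi=e$ and $\Sigma=-w\otimes w/(2\alpha_4|\xi|^2)$.
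\end{enumerate}
Moreover, $Y$ does not vanish identically.
\end{lemma}

For $L\ge1$ and $a\in\R$, the \emph{charge wave} is the plane wave solution of \eqref{main} with $\xi=e_1/L$ and data
\[
c=\bar c+\zeta\,\ve_\perp aL^{-1}\cos\theta,\qquad v=0,\qquad d=e_3 .
\]
Its initial field is $E=a\sin\theta\,e_1$. Let $D_k=\cD_ke_1\cdot e_1$ and $\sigma=\sum_kz_k^2D_k\bar c_k$.

\begin{lemma}\label{lem:charge}
Let $a_0>0$. If $L$ is large and $|a|\le a_0$, the charge wave is global, $v=0$, $d=e_3$, $\langle j_k\rangle=0$, and $(c-\bar c,E)$ decays. Furthermore,
\[
\int_0^\infty\langle\sT\rangle\,d\tau=I_L(a)\,e_1\otimes e_1,\qquad I_L(a)\to\frac{\ve_\perp^2a^2}{4\sigma}\quad\text{in }C^\infty([-a_0,a_0])\text{ as }L\to\infty .
\]
\end{lemma}

Both lemmas are proved in Appendix~\ref{appA}. Now let the waves have small wavelength and slowly varying amplitude. We take $\xi\in\mathbb Q^3\setminus\{0\}$ and let $h\to0$ through values with $\xi/h\in\Z^3$. By $P_\xi$ we denote the orthogonal projection onto $\xi^\perp$.

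\begin{proposition}\label{pro:layer}
Let $s\ge3$ and $M\ge1$.
\begin{enumerate}
\item[(a)] Let $(v^0,d^0)$ be smooth data for {\rm(EL)}, let $B$ be a smooth matrix field, and put $w=P_\xi B\xi$. Suppose that $(\xi,w(x),d^0(x))$ falls under the same case of Lemma~\ref{lem:shear} for all $x$. There are $t_h\to0$ such that the solution of {\rm(EL)} with data
\[
\big(v^0+\sP\dv(B\sin(\xi\cdot x/h)),\ d^0\big)
\]
exists on $[0,t_h]$, and in the norm $\|\cdot\|_s$
\[
(v,d)(t_h)\to\big(v^0+\sP\dv\Sigma(\xi,w,d^0),\ \Psi(\xi,w,d^0)\big).
\]
\item[(b)] Let $a\in C^\infty(\T^3)$, let $L$ be large, and put $\xi=e_1/L$, $\Lambda=h^{-2}$. There are $t_h\to0$ and smooth $c^0$ with mean $\Lambda\bar c$ and
\[
\Lambda^{-1}c^0=\bar c+\zeta\,\ve_\perp aL^{-1}\cos(\xi\cdot x/h)+O(h)\quad\text{uniformly},
\]
such that the solution of \eqref{main} with data $(c^0,0,e_3)$ exists on $[0,t_h]$. It satisfies $\|c(t_h)-\Lambda\bar c\|_{H^s}\le\Lambda^{-M}$ for small $h$, and in the norm $\|\cdot\|_s$
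\[
(v,d)(t_h)\to\big(\sP\dv(I_L(a)\,e_1\otimes e_1),\ e_3\big).
\]
\end{enumerate}
If the given functions depend smoothly on a parameter $p\in[0,1]$, then so does $c^0$, the times $t_h$ do not depend on $p$, and all statements hold uniformly in $p$.
\end{proposition}

The proof is given in Appendix~\ref{appB}.

\section{Solutions that start from rest}\label{sec:rest}
\noindent
In this section all functions may depend smoothly on $p\in[0,1]$, and all estimates are uniform in $p$. A \emph{state} is such a family $(v_*,d_*)$ of smooth data for (EL).

\begin{defi}\label{def:att}
A state $(v_*,d_*)$ is \emph{attainable} if for all $s\ge3$, $M\ge1$ and $\eta>0$ there are $\Lambda\ge1/\eta$, $t_1\in[0,\eta]$ and a family of data \eqref{rest} whose solutions exist on $[0,t_1]$ and satisfy
\[
\|(v,d)(t_1)-(v_*,d_*)\|_s\le\eta,\qquad\|c(t_1)-\Lambda\bar c\|_{H^s}\le\Lambda^{-M}.
\]
\end{defi}

\begin{theorem}\label{thm:univ}
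A state $(v_*,d_*)$ is attainable if and only if $\int v_*=0$ and $d_*:\T^3\to\Sp^2$ is null-homotopic.

In particular, let $(\wt v,\wt d)$ be a smooth solution of {\rm(EL)} on $[0,T]$ with such data. For all $s\ge3$ and $\eta>0$ there is a smooth solution of \eqref{main}, \eqref{rest} on $[0,T]$ with
\[
\sup_{\eta\le t\le T}\Big(\|(v,d)-(\wt v,\wt d)\|_s+\|c-\Lambda\bar c\|_{H^s}\Big)\le\eta .
\]
\end{theorem}
\begin{proof}
The two conditions are necessary, because the momentum and the homotopy class are conserved. The second assertion follows from the first by Lemma~\ref{lem:track} and the continuity of $(\wt v,\wt d)$ in time. It remains to prove sufficiency.

The set of attainable states is closed in $C^\infty$. It has a second closure property. Suppose that for every $s$ there are attainable states whose solutions of (EL), evaluated at times tending to zero, converge to $(v_*,d_*)$ in $\|\cdot\|_s$. Then $(v_*,d_*)$ is attainable. To see this, fix one of these states far along the sequence, attain it with very small $\eta$ and with $M+s+3$ in place of $M$, and apply Lemma~\ref{lem:track}.

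For a linear space $\cH$ of matrices, call $(v_*,d_*)$ \emph{$\cH$-attainable} if $(v_*+\sP\dv A,d_*)$ is attainable for every smooth $\cH$-valued field $A$. These states also form a closed set. The second closure property and Proposition~\ref{pro:layer}(a) give the following rule.

\smallskip\noindent
{\bf Rule.} \emph{Let $(v_*,d_*)$ be $\cH$-attainable, and let $\xi$, $B$, $w$ be as in Proposition~\ref{pro:layer}(a), with $d^0=d_*$ and with $B$ taking values in $\cH$. Then}
\[
\big(v_*+\sP\dv\Sigma(\xi,w,d_*),\ \Psi(\xi,w,d_*)\big)\quad\text{\emph{is $\cH$-attainable.}}
\]

\medskip\noindent
\emph{Step 1: $(0,e_3)$ is $\cH_1$-attainable, where $\cH_1=\R\,e_1\otimes e_1$.}
Let $A=g\,e_1\otimes e_1$. Adding a constant to $g$ does not change $\sP\dv A$, so we may assume $g>0$. Use Proposition~\ref{pro:layer}(b) with $a=2\sqrt{\sigma g}/\ve_\perp$, taking first $L$ large and then $h$ small. By Lemma~\ref{lem:charge}, $I_L(a)\to g$ in $C^\infty$. Moreover, $\Lambda^{-1}c^0-\bar c$ is $O(1/L)+O(h)$, as \eqref{rest} requires.

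\medskip\noindent
\emph{Step 2: $(0,e_3)$ is $\cH_2$-attainable, where $\cH_2$ consists of the symmetric matrices that annihilate $e_3$.}
Take $\xi=(1,\pm1,0)$ and $B=b(x)\,e_1\otimes e_1$. Then $w=b\,\omega_\pm/2$ with $\omega_\pm=(1,\mp1,0)$, and Lemma~\ref{lem:shear}(b) applies. The Rule lets us add $-\sP\dv(b^2\omega_\pm\otimes\omega_\pm)/(16\alpha_4)$ to the velocity. Up to a constant, every smooth function is of the form $-b^2/(16\alpha_4)$. Since $e_1\otimes e_1$, $\omega_+\otimes\omega_+$ and $\omega_-\otimes\omega_-$ span $\cH_2$, the claim follows.

Call $\xi\in\mathbb Q^3$ \emph{admissible} if $\xi_3\ne0$ and $(\xi_1,\xi_2)\ne0$. For such $\xi$ the linear map $B\mapsto P_\xi B\xi$ sends $\cH_2$ onto $\xi^\perp$. So the Rule is now available, with $\cH=\cH_2$, for every polarization $w$.

\medskip\noindent
\emph{Step 3: turning the director.}
Let $d_r$, $0\le r\le1$, be a smooth homotopy of director fields. We claim that there is a smooth matrix field $A$ such that
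\begin{equation}\label{turn}
(v_*,d_0)\text{ is $\cH_2$-attainable}\quad\Longrightarrow\quad(v_*+\sP\dv A,\,d_1)\text{ is $\cH_2$-attainable}.
\end{equation}
The field $A$ does not depend on $v_*$, and it is constant in $x$ if the homotopy is.

The drift $Y$ is continuous, not identically zero, and equivariant under rotations of $(\xi,w,e)$. Hence, for each $e$, its values contain a circle about the origin in $e^\perp$. Admissible vectors are dense and $\Sp^2$ is compact. So there are finitely many admissible $\xi_i$ and vectors $w_i\perp\xi_i$ such that, for every $e$, the convex cone generated by the $Y_i(e)=Y(\xi_i,w_i,e)$ is all of $e^\perp$. By a partition of unity there are smooth $k_i>0$ with $\sum_ik_i(e)Y_i(e)=0$. Adding a large multiple of this relation to any smooth representation of $\pa_rd_r$, we obtain
\[
\pa_rd_r=\sum_im_i(r,x)\,Y_i(d_r)\qquad\text{with smooth }m_i>0 .
\]
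Let $n$ be large. For $l=0,\dots,n-1$ in turn, and for each $i$, apply the Rule with $\xi=\xi_i$ and $w=(m_i(l/n,x)/n)^{1/2}w_i$. Write the current state as $(v_*+\sP\dv A,d)$. By Lemma~\ref{lem:shear}(a), one application acts pointwise as
\[
(A,d)\mapsto(A,d)+\frac{m_i}n\big(Z(\xi_i,w_i,d),\,Y_i(d)\big)+O(n^{-2}),
\]
where the remainder is $O(n^{-2})$ with all its derivatives in $(p,x,d)$. This is a consistent one-step scheme for an ordinary differential equation with parameters $(p,x)$. As $n\to\infty$, the result converges in $C^\infty$ to
\[
A=\int_0^1\sum_im_i\,Z(\xi_i,w_i,d_r)\,dr,\qquad d=d_1 .
\]
This proves \eqref{turn}.

\medskip\noindent
\emph{Step 4: all velocities.}
Let $(v_*,e_3)$ be $\cH_2$-attainable, let $\xi$ be admissible, and let $0\ne w\perp\xi$. By \eqref{turn} we can turn the director to a constant $e$ orthogonal to $\xi$ and $w$, without changing the velocity. We then use the Rule with amplitude $b(x)w$ and Lemma~\ref{lem:shear}(b), and turn the director back. As in Step 2, it follows that $(v_*+\sP\dv(g\,w\otimes w),e_3)$ is $\cH_2$-attainable for every smooth $g$.

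These matrices $w\otimes w$ span all symmetric matrices. A divergence-free field $v_*$ of mean zero equals $\dv(2D(\Delta^{-1}v_*))$. Therefore $(v_*,e_3)$ is $\cH_2$-attainable whenever $\int v_*=0$.

\medskip\noindent
\emph{Step 5.} Let $(v_*,d_*)$ be as in the theorem. Since $[0,1]$ is contractible, there is a homotopy from $e_3$ to $d_*$ that is smooth in all variables, including $p$. Let $A$ be the associated field from Step 3. By Step 4, $(v_*-\sP\dv A,e_3)$ is $\cH_2$-attainable. By \eqref{turn}, so is $(v_*,d_*)$.
\end{proof}

\section{Energy dissipation and stability of equilibria}\label{sec:energy}
\noindent
Throughout this section $(c,v,d)$ is a smooth solution of \eqref{main} with $c_k>0$ and $\int v=0$. Let $m$ be the mean of $c$, and put $u=c-m$. Let
\[
\cE=F+\tfrac12\|v\|^2+\tfrac12\|\na d\|^2,\qquad g=\Delta d+|\na d|^2d+\ve_a(d\cdot E)P(d)E .
\]
As in \cite{DLS2}, we use $\int\na\rho\cdot\ve\na\Phi=\|\rho\|^2$ to obtain
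\begin{equation}\label{fisher}
\sum_k\int c_k\cD_k\na\mu_k\cdot\na\mu_k\ge\kappa\sum_k\int c_k\,\ve\na\mu_k\cdot\na\mu_k\ge\kappa\Big(\sum_k\|\na\sqrt{c_k}\|^2+\|\rho\|^2\Big).
\end{equation}
Since $g=\gamma_1\od+\gamma_2P(d)D(v)d$, the energy computation of \cite[Appendix B]{DLS1} and \eqref{pos} give
\begin{equation}\label{energy}
\frac{d\cE}{dt}+\kappa\Big(\|\na v\|^2+\|g\|^2+\|\rho\|^2+\sum_k\|\na\sqrt{c_k}\|^2\Big)\le0 .
\end{equation}

We first find an invariant neighborhood of the constant equilibria, keeping track of its dependence on $m$.

\begin{proposition}\label{pro:lyap}
There are $K\ge1$ and $\delta>0$, independent of $m$, such that
\[
\cN=\|\na v\|^2+\|\na^2d\|^2+\|u\|^2+K(1+|m|^2)F
\]
is nonincreasing from any time on at which $\cN<\delta$. Moreover, $\cN<\delta$ implies $\operatorname{osc}d<1$.
\end{proposition}
\begin{proof}
Put $W=(v,\na d)$ and $X=\|\na W\|^2$, and suppose that $\cN<\delta\le1$. Then $\ve(d)$ is bounded in $W^1_6$, and elliptic regularity gives
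\[
\|E\|_{H^1}\le C\|\rho\|,\qquad\|\na E\|_{L_3}\le C\|\rho\|_{L_3}\le C\|\na u\| .
\]
As $|\na d|^2\le|\Delta d|$, we have $|\dot d|\le C(|\na W|+|E|^2)$. So \eqref{Fbal} and \eqref{fisher} yield
\[
\frac{dF}{dt}+\kappa\|\rho\|^2\le C(X^{1/2}+\|\rho\|^2)\|\rho\|^2 .
\]
Testing the Nernst--Planck equations with $u_k$ gives
\[
\frac d{dt}\|u\|^2+\alpha\|\na u\|^2\le C\sum_k\|c_kE\|^2\le C|m|^2\|\rho\|^2+C\|\rho\|^2\|\na u\|^2 .
\]
Next, differentiate the last two equations of \eqref{ext} once, and test with $\pa_iv$ and $-\Delta\pa_id$. By \eqref{coer},
\begin{align*}
\frac{dX}{dt}+\kappa\|\na^2W\|^2&\le C\big\||W||\na W|+|W|^3+|W||E|^2+|E||\na E|\big\|^2\\
&\le CX\|\na^2W\|^2+C\|\rho\|^2\|\na u\|^2 .
\end{align*}
Here we used $\|W\|_{L_6}\le CX^{1/2}$ and $\|\na W\|_{L_6}\le C\|\na^2W\|$. Since $X+\|\rho\|^2\le C\delta$, the three inequalities give $d\cN/dt\le0$ if $K$ is large and $\delta$ is small. Finally, $\operatorname{osc}d\le CX^{1/2}$.
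\end{proof}

The next estimate concerns a single time. It is the place where the smoothness of the director is essential.

\begin{lemma}\label{lem:slice}
There is $\delta_1>0$ such that $\vartheta:=\|\na d\|+\|g\|+\|\rho\|\le\delta_1$ implies $\|\na^2d\|\le C(\|g\|+\|\rho\|)$.
\end{lemma}
\begin{proof}
The De Giorgi--Nash theorem and Caccioppoli's inequality give $\gamma\in(0,1/2)$, independent of $d$, such that
\begin{equation}\label{morrey}
\operatorname{osc}\Phi\le C\|\rho\|,\qquad\int_{B_r}|E|^2\le Cr^{1+2\gamma}\|\rho\|^2
\end{equation}
for all balls of radius $r\le1$. By \eqref{maxwell},
\[
\dv\Big(\na d\odot\na d-\tfrac12|\na d|^2{\rm I}-E\otimes\ve E+\tfrac12(\ve E\cdot E){\rm I}\Big)=(\na d)^\top g-\rho E .
\]
Multiply by $x-x_0$ and integrate over $B_r=B_r(x_0)$. For $\Theta(r)=r^{-1}\int_{B_r}|\na d|^2$ we obtain
\[
\Theta'(r)\ge-\frac2r\int_{B_r}\big(|g||\na d|+|\rho||E|\big)-\frac Cr\int_{\pa B_r}|E|^2-\frac C{r^2}\int_{B_r}|E|^2 .
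\]
Integrating and using \eqref{morrey}, we find that $\Theta_*=\sup_{r\le1}\Theta(r)$ satisfies
\[
\Theta_*\le\|\na d\|^2+4\|g\|\Theta_*^{1/2}+C\|\rho\|^2 .
\]
Thus $\Theta_*\le C\vartheta^2$ for every $x_0$. By Poincar\'e's inequality and \eqref{morrey}, $[d]_{BMO}+[\Phi]_{BMO}\le C\vartheta$.

We now use the refined Gagliardo--Nirenberg inequality $\|\na f\|_{L_4}^2\le C[f]_{BMO}\|\na^2f\|$, see \cite{MR}. The definition of $g$, and the Poisson equation tested with $\Delta\Phi$, give
\begin{align*}
\|\na^2d\|+\|\na^2\Phi\|&\le C\big(\|g\|+\|\rho\|+\|\na d\|_{L_4}^2+\|\na\Phi\|_{L_4}^2\big)\\
&\le C(\|g\|+\|\rho\|)+C\vartheta\big(\|\na^2d\|+\|\na^2\Phi\|\big).
\end{align*}
For small $\delta_1$ the last term can be absorbed.
\end{proof}

\begin{proposition}\label{pro:relax}
If the solution is global and $\cE\le\delta_1^2/8$ at some time, then $\cN<\delta$ for all large times.
\end{proposition}
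\begin{proof}
By \eqref{energy}, eventually $\|\na d\|\le\delta_1/2$, and the dissipation in \eqref{energy} tends to zero along some sequence $t_n\to\infty$. Along this sequence $\|\na v\|\to0$, and $\|\na^2d\|\to0$ by Lemma~\ref{lem:slice}. Sobolev's inequality and conservation of mass give $\sqrt{c_k}\to\sqrt{m_k}$ in $L_6$. Hence $\|u\|\to0$ and $F\to0$. So $\cN(t_n)\to0$, and Proposition~\ref{pro:lyap} applies.
\end{proof}

\section{Finite time blow-up of solutions}\label{sec:blow}
\noindent
We write $T_+$ for the maximal existence time of a smooth solution.

\begin{theorem}\label{thm:blow}
Let the material constants satisfy the assumptions of Section~1, and let $T>0$, $\eta>0$.
\begin{enumerate}
\item[(a)] There are $\Lambda>0$ and smooth positive data of the form \eqref{rest} for which the solution of \eqref{main} has $T_+<T$.
\item[(b)] There is a smooth divergence-free field $v^0$ for which the solution of {\rm(EL)} with data $(v^0,e_3)$ has $T_+<T$.
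\end{enumerate}
\end{theorem}
\begin{proof}
(a) For every positive integer $n$, the system and the class of data are invariant under
\[
(c,v,d)(t,x)\mapsto(n^2c,\,nv,\,d)(n^2t,nx).
\]
So it suffices to find data with $T_+<\infty$. Suppose, to the contrary, that all data \eqref{rest} lead to global smooth solutions.

\smallskip
Let $f:\R\times\R^3\to\Sp^2$ be a smooth map that equals $e_3$ outside a compact subset of $(0,1)\times B_1$ and represents the generator of $\pi_4(\Sp^2)=\Z/2$. For small $\ell>0$ define $d_p:\T^3\to\Sp^2$ by
\[
d_p(x)=f(p,x/\ell),\qquad x\in[-\pi,\pi]^3,\quad p\in[0,1].
\]
Then $d_0=d_1=e_3$ and $\|\na d_p\|^2\le C\ell$. We fix $\ell$ so that $\|\na d_p\|^2\le\delta_1^2/8$.

The loop $p\mapsto d_p$ is not contractible in $C(\T^3,\Sp^2)$. Otherwise the map $(p,x)\mapsto d_p(x)$, defined on a four-torus, would be null-homotopic. The preimage of a regular value different from $e_3$ is a framed surface, and it would then bound a framed manifold in the product of the four-torus with an interval. This product is parallelizable, so the surface would be zero in the stable framed bordism group $\pi_2^s$. But it represents the stabilization of $f$, and $\pi_4(\Sp^2)\to\pi_2^s$ is an isomorphism.

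\smallskip
Each $d_p$ is null-homotopic. By Theorem~\ref{thm:univ} the state $(0,d_p)$ is attainable. Use Definition~\ref{def:att} with $s=3$, $M=2$ and a very small tolerance. We obtain a family of solutions $(c,v,d)(t;p)$ with data \eqref{rest}, and a time $t_1$. At that time $\|u\|^2+F\le C\Lambda^{-4}$, while $|m|\le C\Lambda$. Consequently,
\begin{enumerate}
\item[(i)] $d(t_1;p)$ is uniformly close to $d_p$;
\item[(ii)] $\cE(t_1;p)\le\delta_1^2/8$ for all $p$;
\item[(iii)] $\cN(t_1;p)<\delta$ for $p=0$ and $p=1$.
\end{enumerate}
All these solutions are global, by assumption. They depend continuously on $p$, by Lemma~\ref{lem:stab}. By (ii) and Proposition~\ref{pro:relax}, the open sets $\{p:\cN(t;p)<\delta\}$ cover $[0,1]$. They increase with $t$, by Proposition~\ref{pro:lyap}. Hence there is $t_2>t_1$ with $\cN(t_2;p)<\delta$ for all $p$.

Let $\cO\subset C(\T^3,\Sp^2)$ be the set of maps with oscillation less than $1$. Consider the continuous map $(p,t)\mapsto d(t;p)$ on $[0,1]\times[t_1,t_2]$. It sends the side $t=t_2$ into $\cO$. By (iii) and Proposition~\ref{pro:lyap}, it also sends the sides $p=0$ and $p=1$ into $\cO$. Together with (i), this shows that the loop $p\mapsto d_p$ is homotopic to a loop in $\cO$. A map in $\cO$ deforms along shortest geodesics to its value at $x=0$. So the loop is homotopic to a loop of constant maps, which is contractible because $\Sp^2$ is simply connected. This is a contradiction.

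\medskip\noindent
(b) In Definition~\ref{def:att}, replace the data \eqref{rest} by $(\Lambda\bar c,v^0,e_3)$, with $v^0$ an arbitrary smooth divergence-free field of mean zero. The concentrations then remain constant. Steps 1 and 2 in the proof of Theorem~\ref{thm:univ} become trivial. The other steps, and the proof of (a), are unchanged.
\end{proof}

\begin{remark}
{\rm The theorem covers $\ve_a=0$ and a symmetric binary salt with equal scalar diffusivities. It has the following limitations. The data \eqref{rest} that we use have large concentration $\Lambda$ and large free energy. The argument shows that some member of a one-parameter family blows up, but it does not describe the singularity. In particular, we do not claim that the concentrations become unbounded. We also do not treat the boundary conditions of \cite{DLS1}, or continuation beyond $T_+$.}
\end{remark}

\appendix
\section{Plane waves}\label{appA}

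\begin{proof}[Proof of Lemma~\ref{lem:shear}]
For a plane wave $v\perp\xi$, the convective terms vanish, and $W=(v,\pa_\theta d)$ has mean zero. As long as $\|W\|_{H^1(\T)}$ is small, \eqref{coer} gives
\[
\frac d{d\tau}\|W\|_{H^1}^2+\kappa\|\pa_\theta W\|_{H^1}^2\le0 .
\]
So for small $w$ the solution is global and $W$ tends to zero exponentially. By parabolic regularity so do its derivatives and $\pa_\tau d$. Derivatives with respect to parameters solve the linearized system, whose coefficients converge exponentially. The argument in Step 2 of Appendix~\ref{appB} shows inductively that they converge exponentially to constants. The shift $\theta\mapsto\theta+\pi$ shows that $\Psi$ and $\Sigma$ are even in $w$. This proves (a). In case (b) the solution is
\[
v=e^{-\alpha_4|\xi|^2\tau/2}\,w\cos\theta,\qquad d\equiv d(0),
\]
and $\langle\sT\rangle=-\langle v\otimes v\rangle$.

It remains to show that $Y\not\equiv0$. Take $\xi=e_1$, and put $\lambda_\pm=(\gamma_1\pm\gamma_2)/(2\gamma_1)$. The director equation reads
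\begin{equation}\label{dplane}
\pa_\tau d=\gamma_1^{-1}(d_{\theta\theta}+|d_\theta|^2d)+P(d)\big(\lambda_-d_1v_\theta-\lambda_+(v_\theta\cdot d)e_1\big).
\end{equation}

\emph{The case $\gamma_2\ne0$.} Solutions of the form $v=Ve_3$, $d=\cos\phi\,e_1+\sin\phi\,e_3$ satisfy
\[
\phi_\tau=\gamma_1^{-1}\phi_{\theta\theta}+b(\phi)V_\theta,\qquad b(\phi)=\lambda_-\cos^2\phi+\lambda_+\sin^2\phi .
\]
Start from $\phi=\pi/4$, where $b=1/2$ and $b'=\gamma_2/\gamma_1$. Let $(V^1,\phi^1)$ be the terms of first order in the amplitude. Then $\phi^1_\tau=\gamma_1^{-1}\phi^1_{\theta\theta}+\frac12V^1_\theta$, so $\phi^1\not\equiv0$. Moreover, $\phi^1$ vanishes at $\tau=0$ and at $\tau=\infty$. Testing its equation with $\phi^1$, we find that the total change of $\langle\phi\rangle$ at second order is
\[
\frac{\gamma_2}{\gamma_1}\int_0^\infty\langle\phi^1V^1_\theta\rangle\,d\tau=\frac{2\gamma_2}{\gamma_1^2}\int_0^\infty\langle(\phi^1_\theta)^2\rangle\,d\tau\ne0 .
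\]

\emph{The case $\gamma_2=0$.} Now $\lambda_\pm=1/2$. Take the initial director $e_3$ and $w=e_2+e_3$. At first order in the amplitude,
\[
v_2=e^{-\alpha_4\tau/2}\cos\theta,\qquad d_2=0,\qquad v_3=f_1(\tau)\cos\theta,\qquad d_1=f_2(\tau)\sin\theta .
\]
The pair $(f_1,f_2)$ solves an exponentially stable linear system with constant coefficients. Its initial value is $(1,0)$, and its second equation is $f_2'=\frac12f_1-\gamma_1^{-1}f_2$. If $\chi$ is the characteristic polynomial of this system, the Laplace transform of $f_2$ is $1/(2\chi)$. The second component of \eqref{dplane} now gives
\[
Y\cdot e_2=\frac12\int_0^\infty\langle d_1\pa_\theta v_2\rangle\,d\tau=-\frac14\int_0^\infty f_2\,e^{-\alpha_4\tau/2}\,d\tau=-\frac1{8\chi(\alpha_4/2)}\ne0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:charge}]
A field $E(\theta)e_1$ exerts no torque on $e_3$. Its stress $\ve_\perp E^2e_1\otimes e_1$ is balanced by the pressure. So $v=0$ and $d=e_3$. With $u=c-\bar c$ and $\pa_y=L^{-1}\pa_\theta$, the remaining equations are
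\[
\pa_\tau u_k=\pa_yf_k,\qquad f_k=D_k\big(\pa_yu_k-z_k(\bar c_k+u_k)E\big),\qquad\ve_\perp\pa_yE=z\cdot u .
\]
The function $u$ stays even in $\theta$, and $E$ stays odd. Hence $\langle j_k\rangle=0$ and $\ve_\perp\pa_\tau E=\sum_kz_kf_k$.

We allow complex $a$ with $|a|\le a_0+1$. In this proof, $|\cdot|_1$ and $(\cdot,\cdot)_1$ denote the norm and the real inner product of the algebra $H^1(\T)$, taken in the variable $\theta$. Put $q_k=\pa_yu_k/\bar c_k-z_kE$. Then
\begin{equation}\label{en1}
\frac12\frac d{d\tau}\Big(\sum_k\frac{|u_k|_1^2}{\bar c_k}+\ve_\perp|E|_1^2\Big)+\sum_kD_k\bar c_k|q_k|_1^2=\sum_kD_kz_k(u_kE,q_k)_1,
\end{equation}
and the Poisson equation gives
\[
\sum_k\bar c_k|q_k|_1^2=\sum_k\Big(\frac{|\pa_yu_k|_1^2}{\bar c_k}+z_k^2\bar c_k|E|_1^2\Big)+2\ve_\perp|\pa_yE|_1^2 .
\]
As long as $|u|_1$ is below a small constant independent of $L$, the right side of \eqref{en1} is absorbed. Thus $\int|E|_1^2\,d\tau\le C(a_0)$. Testing with $u_k/(D_k\bar c_k)$ instead, we obtain
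\[
\frac12\frac d{d\tau}\sum_k\frac{|u_k|_1^2}{D_k\bar c_k}+\sum_k\frac{|\pa_yu_k|_1^2}{\bar c_k}+\ve_\perp|\pa_yE|_1^2\le C|u|_1|E|_1|\pa_yu|_1 .
\]
Since $|u(0)|_1=O(1/L)$, Gronwall's inequality yields
\[
\sup_\tau|u|_1^2+\int|\pa_yu|_1^2\,d\tau\le C(a_0)L^{-2}.
\]
For large $L$ the solution is therefore global. By \eqref{en1} and Poincar\'e's inequality it tends to zero exponentially. So do its derivatives, by parabolic regularity and by Cauchy's estimates in $a$.

Finally, $\ve_\perp\pa_\tau E+\sigma E$ is $O(1/L)$ in $L_2(0,\infty;H^1(\T))$. Hence $E\to ae^{-\sigma\tau/\ve_\perp}\sin\theta$ in that space. The holomorphic functions $I_L(a)=\int_0^\infty\ve_\perp\langle E^2\rangle\,d\tau$ thus converge uniformly to $\ve_\perp^2a^2/(4\sigma)$, and their derivatives converge on $[-a_0,a_0]$.
\end{proof}

\section{Proof of Proposition~\ref{pro:layer}}\label{appB}
\noindent
We treat (a) and (b) together, omitting the ions in (a). The parameter $p$ is carried along in the same way as $x$.

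\medskip\noindent
\emph{Step 1: the two-scale system.}
Put $\tau=t/h^2$, and rename $h^2c$, $hv$, $hE$ as $c$, $v$, $E$. These satisfy \eqref{ext} in the variables $\tau$ and $y=x/h$. We seek them, and $d$, as restrictions to $\theta=\xi\cdot x/h$ of functions of $(x,\theta)\in\T^4$. The gradient becomes $\na_h=h\na_x+\xi\pa_\theta$.

The projection $\sQ$ becomes the Fourier multiplier $\sQ_h$ that acts on the mode $e^{i(k\cdot x+n\theta)}$ as the orthogonal projection onto the span of $hk+n\xi$. Put $\sP_h={\rm I}-\sQ_h$. For $n=0$ the symbol does not depend on $h$. For $n\ne0$ we use Taylor's formula where $h|k|\le|\xi|/2$, and boundedness elsewhere. This shows that $\sQ_h$ has an expansion in powers of $h$, whose remainder after $m$ terms is $O(h^m)$ as an operator from $H^{r+m}(\T^4)$ to $H^r(\T^4)$. The leading term $\sQ_0$ is an orthogonal projection.

To avoid inverting $\na_h$, write $c=b+\zeta\dv_hG$ with $z\cdot b=0$. For $U=(b,G,v,d)$ consider
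\begin{equation}\label{lift}
\left\{\begin{aligned}
\pa_\tau b&=-({\rm I}-\zeta\otimes z)\dv_hj,\\
\pa_\tau G&=-\sQ_h\textstyle\sum_kz_kj_k-\sP_hG,\\
\pa_\tau v&=\sP_h\dv_h\sT+\sQ_h\Delta_hv,
\end{aligned}\right.
\end{equation}
together with the director equation of \eqref{ext}. In $j$, in $\sT$ and in the director equation the velocity is taken to be $\sP_hv$. The field is defined by
\[
(\sQ_h\ve\sQ_h+\sP_h)E=\sQ_hG .
\]
The operator on the left is coercive on $L_2(\T^4)$, and $\sQ_h$ commutes with derivatives. So it is invertible on every $H^r(\T^4)$, uniformly in $h\ge0$. The constraints $\sQ_hv=0$ and $\sP_hG=0$ are propagated, also for formal power series in $h$. Under them \eqref{lift} implies \eqref{ext}. The initial data are
\begin{align*}
&\text{in (a):}&&v=hv^0+\sP_h\dv_h(B\sin\theta),\qquad d=d^0;\\
&\text{in (b):}&&b=\bar c+\textstyle\sum_{i\ge1}h^i\beta_i(x),\quad G=\sQ_h(\ve_\perp a\sin\theta\,e_1),\quad v=0,\quad d=e_3,
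\end{align*}
with functions $\beta_i$ still to be chosen.

\medskip\noindent
\emph{Step 2: a formal solution.}
We look for $U=\sum_ih^iU_i$. For $U_0$ we take, at each $x$, the shear wave or the charge wave with the given parameters. In case (b), the condition $\langle j_k\rangle=0$ guarantees that no mean field is created at this order. For $i\ge1$ we must solve
\begin{equation}\label{lin}
\pa_\tau U_i=\cL(\tau)U_i+f_i,
\end{equation}
where $\cL$ is the linearization about $U_0$ of the system with $h=0$, and $f_i$ is determined by $U_0,\dots,U_{i-1}$.

The $\theta$-dependent part of $\sQ_0G$ is equivalent to the charge $\dv_0G$. In the variables $(c,v,d)$, the system \eqref{lin} is parabolic in $\theta$, by \eqref{coer}. It is coupled through operators of order zero to an ordinary differential equation for the remaining part of $G$. We therefore have an energy estimate for $(c,G,v,d,\pa_\theta d)$ in $L_2(\T^4)$. Differentiation in $x$ or $\theta$ produces the same system, with sources controlled by derivatives of lower order and their dissipation. Hence \eqref{lin} is uniquely solvable in $C^\infty$.

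Call a function \emph{tame} if it is the sum of a decaying function and a polynomial in $\tau$ with smooth coefficients independent of $\theta$. We claim: \emph{if $f_i$ is tame and its $G$-component decays, then $U_i$ is tame and $G_i$ decays.}

Indeed, the coefficients of $\cL(\tau)$ converge exponentially to those of an operator $\cL_\infty$, the linearization at a constant plane wave. Split $U_i=U^{\rm n}+U^{\rm s}$, where $U^{\rm n}$ consists of the $\theta$-means of $b$, $v$ and $d$. The operator $\cL_\infty$ respects this splitting and annihilates $U^{\rm n}$. It is strictly dissipative on each part of $U^{\rm s}$:
\begin{itemize}
\item on the oscillating part of $(v,d)$, by \eqref{coer} and Poincar\'e's inequality;
\item on the oscillating part of $c$, by the linear part of \eqref{en1};
\item on $\sP_0G$, by construction;
\item on $\sQ\langle G\rangle$, because $\frac12\frac d{d\tau}\int\ve\langle E\rangle\cdot\langle E\rangle=-\sum_kz_k^2\bar c_k\int\cD_k\langle E\rangle\cdot\langle E\rangle$.
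\end{itemize}
In the first two cases the dissipation controls one more $\theta$-derivative. For large $\tau$ it therefore absorbs the top-order part of $\cL-\cL_\infty$. In the associated energy norm, and with $\varpi$ denoting the polynomial part of $f_i$, we get for large $\tau$
\begin{align*}
\frac d{d\tau}|U^{\rm s}|^2+\kappa|U^{\rm s}|^2&\le Ce^{-\kappa\tau}(1+|U^{\rm n}|^2),\\
|\pa_\tau U^{\rm n}-\varpi|&\le Ce^{-\kappa\tau}(1+|U^{\rm n}|+|U^{\rm s}|).
\end{align*}
In the second line, $\theta$-derivatives have been moved onto the coefficients. It follows first that $U_i$ grows at most polynomially. It then follows that $U^{\rm s}$ and $\pa_\tau U^{\rm n}-\varpi$ are exponentially small. Induction on the number of derivatives proves the claim.

In case (a) we conclude inductively that all $U_i$ are tame. In case (b) we show in addition that the $\beta_i$ can be chosen so that $b_i$ and $G_i$ decay for all $i\ge1$. Suppose that this holds below order $i$. Since $z\cdot\bar c=0$ and $\dv_h\sP_hv=0$, the term $\bar c_k\sP_hv$ of $j_k$ drops out of \eqref{lift}. Every other term of $j_k$ contains a factor $c-\bar c$, $\na_hc$ or $E$. So the $(b,G)$-components of $f_i$ decay, and the claim applies. The operator $\dv_0$ has zero $\theta$-mean. Hence $\pa_\tau\langle b_i\rangle$ is a decaying $x$-divergence, determined by the lower orders. We set $\beta_i=-\int_0^\infty\pa_\tau\langle b_i\rangle\,d\tau$. Then $\beta_i$ has mean zero and $b_i$ decays.

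In both cases, averaging the velocity equation gives
\[
\langle v_0\rangle=0,\qquad\pa_\tau\langle v_1\rangle=\sP\dv_x\langle\sT_0\rangle,
\]
where $\sT_0$ is the stress of the plane wave. Thus $v_0$ decays, and $(v_1,d_0)$ converges exponentially to the limit stated in the proposition.

\medskip\noindent
\emph{Step 3: the exact solution.}
Let $\tau_h=K|\ln h|$ and $t_h=h^2\tau_h$. Truncate the series after order $m$, apply $\sP_h$ to the velocity, and restrict to $\theta=\xi\cdot x/h$. In case (b), we define $c^0$ as $\Lambda$ times the initial concentration of this approximate solution. It has the stated form and the mean $\Lambda\bar c$.

Returning from $y$ to the original variables costs at most a factor $h^{-s-2}$ in the norms of the proposition. Put $i_0=2M+s+4$. Tame functions grow at most like powers of $|\ln h|$ on $[0,\tau_h]$. So, for any fixed $K$ and $m$, the terms of order $i>i_0$ contribute $o(h^{2M})$. We fix $K$ so large that the decaying parts of the terms of order $i\le i_0$ are $O(h^{i_0})$ at $\tau_h$, with as many derivatives as needed. The polynomial parts do not depend on $\theta$, and they cause no loss when differentiated. Apart from the limits of $v_1$ and $d_0$, they contribute $o(1)$ to $(v,d)$, and nothing to $c-\Lambda\bar c$. Hence, for every $m\ge i_0$, the approximate solution has the asserted behavior at time $t_h$, with $\|c-\Lambda\bar c\|_{H^s}=o(\Lambda^{-M})$.

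Finally, we apply Lemma~\ref{lem:stab} in the variables $(\tau,y)$, with $R=1/h$ and $T=\tau_h$. On $[0,\tau_h]$ the errors in the equations and in the data are $O(h^m)$ in every $C^r(\T^4)$. On the large torus they are therefore $O(h^{m-3})$ in the norm $\|\cdot\|_s$. Once $h$ is small, the approximate solution is within distance $1$ of $U_0$ in any fixed $C^r$ norm. So the constant $C$ of Lemma~\ref{lem:stab} does not depend on $m$. If $m$ is large, the exact solution exists on $[0,\tau_h]$ and differs from the approximate one by $O(h^{m-3-CK})$. Choosing $m>CK+i_0+3$ completes the proof. \qed

\end{document}
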